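# The price of robustness in model discrimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the true regression function is known and lies at distance $\varepsilon$ from a competing linear model, a $T$-optimal design rejects that model with about $\varepsilon^{-2}$ observations. This paper determines the factor by which this number grows when the function is unknown. For nested linear models which differ by $s$ parameters, the largest factor over all models and design spaces is of order $s^{3/2}$ for deterministic designs, $s\log^2s$ for randomized designs and $s\log s$ for sequential designs. The last two orders are attained by drawing locally $T$-optimal designs at random, and the sequential bound extends to smooth nested nonlinear models. For a linear model of fixed dimension and an arbitrary nonlinear rival, the factor is, up to logarithms, the reciprocal of the standardized maximin $T$-efficiency. This holds for randomized and sequential designs and fails for deterministic ones. A related criterion governs sequential discrimination between two arbitrary nonlinear models.

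## 1. Introduction

An experiment which is meant to decide between two regression models should be planned so that the wrong model is rejected with few observations. The standard tool is the $T$-optimality criterion of Atkinson and Fedorov (1975), which requires the true regression function to be specified in advance [see also Dette and Titoff (2009)]. Dette, Melas and Shpilev (2013) showed that a wrong specification can be costly, and studied Bayesian and standardized maximin versions of the criterion. For nested linear models which differ by $s$ parameters, they proved that the standardized maximin design has $T$-efficiency at least $1/s$ against every alternative.

This does not yet say how many observations are needed. The $T$-criterion measures a noncentrality parameter, and an experimenter who does not know the alternative also needs a test which works against all alternatives at once. The classical test has $s$ degrees of freedom and requires a noncentrality of order $\sqrt s$. The efficiency bound therefore allows the sample size to grow by a factor $s^{3/2}$. For a nonlinear rival, a high efficiency may give no guarantee at all for a fixed design (Example 2.1).

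Two lines of research suggest that more flexible designs can do better. The first is classical. Kiefer (1958) found that designs which are optimal among nonrandomized designs can be beaten in local power by a random choice of design. Chernoff (1959) constructed sequential designs which are optimal as the error probabilities tend to zero, and Naghshvar and Javidi (2013) gave bounds for finitely many hypotheses.

The second line keeps the error probabilities fixed and lets the dimension grow. Castro (2014) treated sparse signals. Maiti, Xu and Jamieson (2026) showed that the maximum of a linear function on the unit ball of $\mathbb R^s$ can be estimated sequentially with $O(s/\varepsilon^2)$ observations, and gave bounds of order $s\log|\mathcal X|/\varepsilon^2$ for finite design spaces $\mathcal X$. Meisami (2026) proved that on the ball deterministic designs need $s^{3/2}/\varepsilon^2$ observations, and that randomization removes the polynomial loss. He also showed that on the cube estimation costs $s^2/(\varepsilon^2\log s)$, so good tests cannot in general be obtained through estimation. For testing on a general design space we know of no earlier bound better than $s^{3/2}/\varepsilon^2$.

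The present paper settles the problem for nested linear models. The largest possible value of $\varepsilon^2$ times the required sample size has the following order, whatever the dimension of the smaller model.

| Deterministic designs | Randomized designs | Sequential designs |
|:-:|:-:|:-:|
| $s^{3/2}$ | $s\log^2 s$ | $s\log s$ |

The first entry follows from the work just described. The upper and lower bounds behind the other two are new. In particular, the factor $s$ suggested by the efficiency bound can be approached within one logarithm on every design space, and no procedure can remove this logarithm. We also determine the sample size for each individual pair of models, linear or not, up to logarithms and the dimension of the null model. These results place no restriction on the size or smoothness of the rival.

Section 2 defines the sample sizes. Section 3 constructs randomized and sequential designs, and Section 4 proves the matching lower bounds. Nonlinear null models are treated in Section 5, and Section 6 works out three examples.

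## 2. Sample sizes of discriminating designs

We observe $y=\eta(x)+e$, where $x$ lies in a compact metric space $\mathcal X$ and the errors are independent and standard normal. The null model $\mathcal F$ and the rival $\mathcal G$ are classes of continuous functions on $\mathcal X$. For a design $\xi$, by which we mean any probability measure on $\mathcal X$, put
$$
T(\xi,g)=\inf_{f\in\mathcal F}\int(g-f)^2\,d\xi,\qquad R(g)=\sup_\xi T(\xi,g).
$$
Clearly $R(g)\le\inf_{f\in\mathcal F}\|g-f\|_\infty^2$. Equality holds if $\mathcal F$ is a finite-dimensional linear space [see Dette and Titoff (2009), or the proof of Theorem 3.2]. The optimal value of the standardized maximin criterion is
$$
V=\sup_\xi\ \inf_{g\in\mathcal G,\,R(g)>0}\frac{T(\xi,g)}{R(g)} .
$$

A procedure takes $n$ observations and then accepts or rejects $\mathcal F$. Its design is *deterministic* if the points $x_1,\dots,x_n$ are fixed, and *randomized* if they are drawn at random before any response is seen. It is *sequential* if $x_t$ may also depend on the earlier responses.

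Fix $\alpha\in(0,1/2)$. We denote by $N_{\rm det}(\varepsilon)\ge N_{\rm ran}(\varepsilon)\ge N_{\rm seq}(\varepsilon)$ the smallest $n$ for which a procedure of the respective type satisfies
$$
P_f(\text{reject})\le\alpha\quad(f\in\mathcal F),\qquad P_g(\text{accept})\le\alpha\quad(g\in\mathcal G,\ R(g)\ge\varepsilon^2).
$$
For a linear null model and a single known alternative with $R(g)=\varepsilon^2$, these numbers are of order $\varepsilon^{-2}$ when $\varepsilon$ is small. Thus $\varepsilon^2N(\varepsilon)$ is the price of robustness. The letters $c,C$ denote positive constants which depend only on $\alpha$, and $\asymp$ means equality up to such constants. We make no attempt to optimize them.

**Example 2.1.** Let $\mathcal F$ be the constants on $[0,1]$, and let $\mathcal G$ consist of the functions $\theta_0+\theta_1\cos(\theta_2x)$ with $\theta_2\ge2\pi$. Then $R=\theta_1^2$. The uniform design has efficiency at least $\frac12-\frac1{4\theta_2}-\frac1{\theta_2^2}$, so $V>0.4$. However, given any points $x_1,\dots,x_n$, Dirichlet's approximation theorem provides $\theta_2\ge 2\pi$ for which all $\cos(\theta_2x_t)$ are arbitrarily close to $1$. Hence $N_{\rm det}(\varepsilon)=\infty$. Theorem 3.1 will show that $N_{\rm ran}(\varepsilon)\asymp\varepsilon^{-2}$ for small $\varepsilon$.

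We use three standard facts. First, let $\xi_h$ be the expected empirical distribution of the design points of a sequential procedure when $\eta=h$. The Kullback–Leibler divergence between $P_h$ and $P_g$ is $\frac n2\int(g-h)^2d\xi_h$. By Pinsker's inequality, the total variation distance satisfies
$$
{\rm TV}(P_h,P_g)\le\tfrac12\Big(n\int(g-h)^2\,d\xi_h\Big)^{1/2}. \tag{2.1}
$$

Second, if $\varphi$ is a test and $\bar\ell\ge0$ satisfies $E_0\bar\ell\le1$, then
$$
E_0[\varphi\bar\ell]\le E_0\varphi+({\rm Var}_0\,\bar\ell)^{1/2}. \tag{2.2}
$$
We apply this to averages of likelihood ratios $\ell_g=dP_g/dP_0$, as in Ingster and Suslina (2003). For fixed design points, $E_0[\ell_g\ell_{g'}]=\exp\sum_tg(x_t)g'(x_t)$.

Third, by Lemma 8.1 of Birgé (2001), each of the events $\chi^2_r\ge r+2\sqrt{rt}+2t$ and $\chi^2_r(\lambda)\le r+\lambda-2\sqrt{(r+2\lambda)t}$ has probability at most $e^{-t}$. A $\chi^2$-test with at most $r$ degrees of freedom therefore has both error probabilities at most $e^{-t}$ once the noncentrality satisfies
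$$
\lambda\ge12(\sqrt{rt}+t). \tag{2.3}
$$

## 3. Randomized and sequential $T$-optimal designs

In this section $\mathcal F$ is a linear space of dimension $m\ge0$, and $\mathcal G\not\subset\mathcal F$. The *degrees of freedom* of a finitely supported design are the number of its support points minus the dimension of the restriction of $\mathcal F$ to these points.

Our aim is to replace one efficient design with many degrees of freedom by a random design with few. The following lemma converts the expected efficiency of a random design into a sample size. Its allocation over dyadic levels is Levin's work investment strategy [see Goldreich (2014)]. The early dismissal of unpromising candidates is familiar from sequential thresholding [Malloy and Nowak (2014)].

**Lemma 3.1.** *Let $\zeta$ be a random design with at most $r$ degrees of freedom, where $1\le r\le m+1$. Suppose that $E\,T(\zeta,g)\ge vR(g)$ for all $g\in\mathcal G$ and some $v\in(0,1]$. If $\varepsilon^2\le1/(m+1)$ and $\Lambda=\log(e/v)$, then*
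$$
N_{\rm ran}(\varepsilon)\le C\,\frac{(\sqrt{r\Lambda}+\Lambda)\Lambda}{v\varepsilon^2},\qquad N_{\rm seq}(\varepsilon)\le C\,\frac{\sqrt r\,\Lambda}{v\varepsilon^2}.
$$

*Proof.* Put $J=\lceil\log_2(2/v)\rceil$ and $A=4\log(2/\alpha)$. For each level $j=0,\dots,J$ draw $K_j=\lceil A2^{-j}/v\rceil$ independent copies of $\zeta$. Since $2^{-J}\ge v/4$, we have $K_j\le(A+4)2^{-j}/v$, and so
$$
\sum_jK_j\le CA/v,\qquad\sum_j2^jK_j\le CA\Lambda/v. \tag{3.1}
$$

Let $R(g)\ge\varepsilon^2$ and $\lambda=T(\zeta,g)/R(g)$. Then $0\le\lambda\le1$ and $E\lambda\ge v$. Call a copy of level $j$ *revealing* if its value of $\lambda$ is at least $2^{-j}$. Since $2^{-J}\le v/2$, we have $\sum_j2^{-j}1\{\lambda\ge2^{-j}\}\ge(\lambda-v/2)/2$. Therefore
$$
P(\text{no copy is revealing})\le\exp\Big(-\sum_jK_jP(\lambda\ge2^{-j})\Big)\le e^{-A/4}, \tag{3.2}
$$
and the right-hand side equals $\alpha/2$.

A *check of strength* $t\ge1$ on a copy $\zeta$ of level $j$ is defined as follows. Put $n'=12\cdot2^j(\sqrt{rt}+t)/\varepsilon^2$, take $\lceil n'\zeta(x)\rceil$ new observations at each support point $x$, and apply the $\chi^2$-test for lack of fit. This costs at most $n'+m+r\le2n'$ observations, and the noncentrality is at least $n'T(\zeta,\eta)$. By (2.3), the check signals with probability at most $e^{-t}$ under $\mathcal F$. Under $g$ it signals with probability at least $1-e^{-t}$ if the copy is revealing.

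The randomized procedure checks every copy once, with $t=\log(2\sum_jK_j/\alpha)\le C\Lambda$, and rejects if some check signals. Both error probabilities are at most $\alpha$, and (3.1) bounds the cost.

The sequential procedure treats the copies in turn. It checks a copy with strengths $t_i=i+\log(2/\alpha)$, $i=1,2,\dots$, and dismisses it at the first check which does not signal. Under $\mathcal F$ the $i$th check takes place with probability at most $e^{1-i}$. By (3.1), the expected cost of dismissing all copies is then at most $n_0=C\sqrt r\Lambda/(v\varepsilon^2)$.

We accept if all copies are dismissed within $n_0/\alpha$ observations, and otherwise stop and reject. Markov's inequality gives the level. Under $g$, a revealing copy is ever dismissed with probability at most $\sum_ie^{-t_i}\le\alpha/2$. Together with (3.2), this gives the power. $\square$

Our first theorem shows that the standardized maximin criterion determines the sample size, provided that the design may be randomized. The rival can be nonlinear or nonparametric, and it enters only through $V$.

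**Theorem 3.1.** *Let $\varepsilon^2\le1/(m+1)$, $V>0$ and $\Lambda=\log(e/V)$. For every rival $\mathcal G$,*
$$
N_{\rm ran}(\varepsilon)\le C\,\frac{(\sqrt{(m+1)\Lambda}+\Lambda)\Lambda}{V\varepsilon^2},\qquad N_{\rm seq}(\varepsilon)\le C\,\frac{\sqrt{m+1}\,\Lambda}{V\varepsilon^2}.
$$
*Conversely, suppose that $\mathcal G$ is closed under multiplication by positive numbers and under addition of elements of $\mathcal F$. Then $N_{\rm seq}(\varepsilon)\ge c/(V\varepsilon^2)$ for all $\varepsilon>0$, where $c/0=\infty$.*

*Proof.* Choose $\xi$ with $T(\xi,g)\ge VR(g)/2$ for all $g\in\mathcal G$. Let $f=(f_1,\dots,f_d)^T$, $d\le m$, be elements of $\mathcal F$ which form an orthonormal basis of its image in $L^2(\xi)$. For independent copies $z_1,\dots,z_k$ of a random vector $z\in\mathbb R^p$, we have
$$
E\det\sum_{i=1}^kz_iz_i^T=(k)_p\det E[zz^T],\qquad (k)_p=k(k-1)\cdots(k-p+1)
$$
[van der Vaart (1965)]. Put $k=2d+1$, and draw $(x_1,\dots,x_k)$ with density $\det\{\sum_if(x_i)f(x_i)^T\}/(k)_d$ with respect to $\xi^k$. This is the volume-rescaled sampling of Dereziński, Warmuth and Hsu (2022).

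The empirical measure $\zeta$ of these points has at most $d+1$ degrees of freedom. The residual sum of squares $kT(\zeta,g)$ is the Gram determinant of $(f_1,\dots,f_d,g)$ on the sample divided by that of $(f_1,\dots,f_d)$. The first determinant vanishes whenever the second does. Applying the identity with $p=d+1$ gives
$$
E\,T(\zeta,g)=\frac{(k)_{d+1}}{k\,(k)_d}\,T(\xi,g)=\frac{d+1}{2d+1}\,T(\xi,g)\ge\frac V4R(g).
$$
The upper bounds now follow from Lemma 3.1.

The lower bound is the usual change of measure [see, e.g., Castro (2014)]. Given a procedure, let $\xi_0$ be its expected design under $\eta=0$. For every $V'>V$, the assumptions on $\mathcal G$ provide $g\in\mathcal G$ with $R(g)=\varepsilon^2$ and $\int g^2d\xi_0\le V'\varepsilon^2$. By (2.1), $nV'\varepsilon^2\ge4(1-2\alpha)^2$. $\square$

For a linear rival, an efficiency of order $1/s$ can be reached with a single degree of freedom. This removes all dependence on $m$.

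**Theorem 3.2.** *Let $\mathcal F\subset\mathcal G$ be linear spaces of dimensions $m$ and $m+s$.*

(1) *There is a random design $\zeta$, taking finitely many values, such that each value is a locally $T$-optimal design with one degree of freedom and $E\,T(\zeta,g)\ge R(g)/(2s)$ for all $g\in\mathcal G$.*

(2) *If $\varepsilon\le1/(m+s)$, then*
$$
\varepsilon^2N_{\rm det}(\varepsilon)\le Cs^{3/2},\qquad\varepsilon^2N_{\rm ran}(\varepsilon)\le Cs\log^2(2s),\qquad\varepsilon^2N_{\rm seq}(\varepsilon)\le Cs\log(2s).
$$

*Proof.* Let $g\notin\mathcal F$, and let $f^*\in\mathcal F$ be a best uniform approximation of $g$. By the characterization of Rivlin and Shapiro (1961), there are finitely many maximum points $x_i$ of $|g-f^*|$, and numbers $\mu_i\ne0$ with the signs of $(g-f^*)(x_i)$, such that $\sum|\mu_i|=1$ and $\sum\mu_if(x_i)=0$ for all $f\in\mathcal F$.

Take such a system with as few points as possible. Then $\mu$ is, up to a factor, the only linear relation satisfied by $\mathcal F$ on these points. Indeed, a suitable multiple of a second relation could be added to $\mu$ so as to remove a point without reversing any sign. The design $\zeta_g$ with weights $|\mu_i|$ thus has one degree of freedom, and
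$$
T(\zeta_g,g')=\Big(\sum_i\mu_ig'(x_i)\Big)^2\quad\text{for every } g'.
$$
For $g'=g$ this equals $\|g-f^*\|_\infty^2$, so $\zeta_g$ is locally $T$-optimal.

Identify $\mathcal G/\mathcal F$ with $\mathbb R^s$, on which $\sqrt R$ is a norm. Then $T(\zeta_g,b)=(u_g^Tb)^2$ for some $u_g\in\mathbb R^s$, and $\max_g(u_g^Tb)^2=R(b)$. The closure $U$ of the set of all $u_g$ is therefore compact and spans $\mathbb R^s$.

By the theorem of Kiefer and Wolfowitz (1960), there is a finitely supported distribution on $U$ whose matrix $M=E[uu^T]$ satisfies $u^TM^{-1}u\le s$ on $U$. The Cauchy–Schwarz inequality gives $R(b)\le s\,b^TMb$ for all $b$. Replacing the support points by sufficiently close vectors $u_g$ proves (1).

The last two bounds in (2) follow from Lemma 3.1 with $r=1$. For the first, the design $\xi=E\zeta$ satisfies $T(\xi,g)\ge R(g)/(2s)$ by concavity. By Carathéodory's theorem, a design with the same information matrix has at most $(m+s)^2+1\le2\varepsilon^{-2}$ support points. Round its replication numbers upwards and apply (2.3) to the $\chi^2$-test for the $s$ additional parameters. $\square$

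## 4. Sharpness of the bounds

We now show that none of the three bounds in Theorem 3.2 can be improved.

**Theorem 4.1.** *Let $m\ge0$ and $s\ge1$.*

(1) *There are nested linear models of dimensions $m$ and $m+s$ on a finite design space such that, for all $\varepsilon>0$,*
$$
\varepsilon^2N_{\rm ran}(\varepsilon)\ge cs\log^2(2s),\qquad\varepsilon^2N_{\rm seq}(\varepsilon)\ge cs\log(2s).
$$

(2) *There are nested linear models of these dimensions such that $\varepsilon^2N_{\rm det}(\varepsilon)\ge cs^{3/2}$ for all $\varepsilon>0$.*

Since $V\ge1/(2s)$ for nested linear models, part (1) also shows that the factors $\Lambda^2$ and $\Lambda$ in Theorem 3.1 are necessary.

*Proof.* It suffices to find examples with $\mathcal F=\{0\}$ and $\dim\mathcal G\le s$. The required dimensions are then obtained by adjoining isolated points to $\mathcal X$, adding their indicators to $\mathcal G$, and letting $m$ of these indicators span $\mathcal F$. The original functions are extended by zero. Their values of $R$ do not change, and observations at the new points carry no information about them.

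Part (2) is contained in the proof of Theorem 3(b) of Meisami (2026), and we give a short version. Let $\mathcal G$ be the linear functions on the unit ball of $\mathbb R^s$. The matrix $\sum_tx_tx_t^T$ has trace at most $n$, so it has $r=\lceil s/2\rceil$ orthonormal eigenvectors $v_i$ with eigenvalues $\lambda_i\le2n/s$. For the parameter $\varepsilon r^{-1/2}\sum_i\pm v_i$ with random signs, the mean likelihood ratio has second moment $\prod_i\cosh(\varepsilon^2\lambda_i/r)\le\exp(4n^2\varepsilon^4/s^3)$. Now apply (2.2).

For bounded $s$, part (1) follows from Theorem 3.1, because $V\le1$. The proof for large $s$ occupies the rest of this section.

### 4.1. A main effects model with many scales

Let $L$ be the largest integer with $s_L:=L2^{11L}\le s$. Then $s_L\asymp s$ and $L\asymp\log s$. We assume that $L$ is large. Terms $o(1)$ tend to zero as $L\to\infty$, uniformly over the procedures considered. For $j=1,\dots,L$ put
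$$
k_j=2^{4L+j},\qquad Q_j=2^{7L-j},\qquad a_j=\frac1{Lk_j},\qquad p_j=\frac{k_j}{Q_j}.
$$
Then
$$
p_ja_j^2=w:=\frac1{Ls_L},\qquad p:=\sum_jp_j\le2^{1-L},\qquad\sum_jp_ja_j\le2^{1-L}a_L. \tag{4.1}
$$

The model has $k_j$ factors of *type* $j$, each with $Q_j$ levels, but only certain combinations of levels are available. Let $\mathcal X$ be the set of polynomials over $\mathbb F_2$ of degree less than $7L^4$. The factors of type $j$ are $k_j$ distinct irreducible polynomials of degree $7L-j$; at least $Q_j/(14L)\ge k_j$ such polynomials exist. The level of a factor at $x\in\mathcal X$ is the residue of $x$ modulo that polynomial.

A *cell* is a pair consisting of a factor and one of its levels. There are $\sum_jk_jQ_j=s_L$ cells, and we identify $x$ with the set of its cells. Let $\pi$ be the uniform distribution on $\mathcal X$. The Chinese remainder theorem and a count of degrees give two properties.

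* **(P1)** Under $\pi$, the levels of any $L^3$ factors are independent and uniform.
* **(P2)** Two distinct points have at most $2L^3$ cells in common.

Let $\mathcal G$ be spanned by the indicators of the cells. Write $a(z)=a_j$ and $Q(z)=Q_j$ for a cell $z$ of type $j$. For $\theta\in\mathcal X$ define
$$
g_\theta(x)=\sum_{z\in x\cap\theta}a(z).
$$
Then $0\le g_\theta\le g_\theta(\theta)=1$, so $R(\varepsilon g_\theta)=\varepsilon^2$. We write $P_\theta$ for the law under $\eta=\varepsilon g_\theta$ and put $\tau=n\varepsilon^2$. We shall prove that a test of level $\alpha$ whose power, averaged over $\theta\sim\pi$, is at least $1-\alpha$ requires $\tau w\ge c$ in the sequential case and $\tau w\ge cL$ in the randomized case. By (4.1), this gives the theorem.

Let $U(x)$ be the set of all $\theta$ which meet $x$. Let $U_j(x)$ be the set of those for which $\theta\cap x$ is a single cell, of type $j$. Thus $g_\theta(x)=a_j$ on $U_j(x)$. By (P1), $\pi(U(x))\le p$ and $p_j(1-p)\le\pi(U_j(x))\le p_j$. Each of the $L$ scales $a_j$ therefore contributes about $w$ to $\int g_\theta(x)^2d\pi$. The point of the proof is that replications at $x$ cannot serve many scales at once.

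For $x'\ne x$, (P1) and (P2) give $\pi(U_j(x)\cap U(x'))\le2L^3/Q_j+p_jp$. Hence
$$
\pi\big(U(x')\mid U_j(x)\big)\le2^{3-L}\qquad(x'\ne x). \tag{4.2}
$$
Multiple coincidences are negligible, because
$$
\int_{|\theta\cap x|\ge2}g_\theta(x)^2\,d\pi\le\sum_{z\ne z'\in x}\frac{a(z)^2+a(z)a(z')}{Q(z)Q(z')}\le2pLw. \tag{4.3}
$$

### 4.2. Sequential designs

We embed the experiment in continuous time. For $(i-1)\varepsilon^2<t\le i\varepsilon^2$, let $x_t$ denote the $i$th design point. Let $Y$ be a Brownian motion on $[0,\tau]$ under $P_0$, with drift $g_\theta(x_t)$ under $P_\theta$. The increments of $Y/\varepsilon$ over these intervals are the observations. The likelihood ratio at time $t$ is
$$
\ell_t(\theta)=\exp\Big(\int_0^tg_\theta(x_r)\,dY_r-\tfrac12I_t(\theta)\Big),\qquad I_t(\theta)=\int_0^tg_\theta(x_r)^2\,dr .
$$
Recall that a continuous martingale whose quadratic variation is at most $q$ ever rises by $a$ above its initial value with probability at most $\exp(-a^2/(2q))$.

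For $x\in\mathcal X$ define
$$
u_t(x)=\int_0^t1\{x_r=x\}\,dr,\qquad Y_t(x)=\int_0^t1\{x_r=x\}\,dY_r,
$$
and let $\sigma_{x,j}$ be the first time at which $u_t(x)+Y_t(x)^2$ reaches $a_j^{-2}$. Put $I=L/10$ and $B=e^I$. Let $\kappa_\theta$ be the minimum of $\tau$ and the following times:

(a) the first time at which $\ell_t(\theta)=B$;

(b) the first time at which $I_t(\theta)=I$;

(c) the times $\sigma_{x,j}$ for all pairs $(x,j)$ with $\theta\in U_j(x)$.

The stopped likelihood ratios $\ell^*_t(\theta)=\ell_{t\wedge\kappa_\theta}(\theta)$ are bounded by $B$.

*Step 1: Evidence does not accumulate on any $U_j(x)$.* Let $\mathcal E$ be the event that
$$
\int\ell_t^*(\theta)\,\pi(d\theta\mid U_j(x))\le6\qquad\text{for all } t\le\tau,\ x \text{ and } j.
$$
Fix $(x,j)$. For $\theta\in U_j(x)$ write
$$
\ell_t(\theta)=\exp\{a_jY_t(x)-a_j^2u_t(x)/2\}\,\tilde\ell_t(\theta),
$$
so that $d\tilde\ell_t(\theta)=\tilde\ell_t(\theta)g_\theta(x_t)1\{x_t\ne x\}\,dY_t$. For $t\le\kappa_\theta$ the first factor lies in $[e^{-3/2},e]$, and hence $\tilde\ell_t(\theta)\le e^{3/2}B$.

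Under $P_0$, the process $M_t=\int\tilde\ell_{t\wedge\kappa_\theta}(\theta)\,\pi(d\theta\mid U_j(x))$ is a martingale with $M_0=1$. Since $g_\theta(x_t)$ vanishes for $\theta\notin U(x_t)$, the Cauchy–Schwarz inequality and (4.2) bound its quadratic variation by
$$
e^3B^2\,2^{3-L}\int I_{\kappa_\theta}(\theta)\,\pi(d\theta\mid U_j(x))\le e^3B^2\,2^{3-L}I\le e^{-L/3}.
$$
If $M$ stays below $2$, the average defining $\mathcal E$ stays below $2e<6$. A union bound gives
$$
\delta:=P_0(\mathcal E^c)\le L\,2^{7L^4}\exp(-e^{L/3}/2).
$$
In particular, $\delta B|\mathcal X|/w=o(1)$.

*Step 2: Early stopping is unlikely under the alternative.* Let $\bar P$ be the joint law of $\theta\sim\pi$ and the data. We bound the probabilities of the three causes of $\kappa_\theta<\tau$.

Under $P_\theta$, the process $\log\ell_t(\theta)-I_t(\theta)/2$ is a martingale with quadratic variation $I_t(\theta)$. In case (a) it has reached $I/2$ while this variation is at most $I$. Thus (a) has probability at most $e^{-I/8}=o(1)$.

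For (b), we use the event $\mathcal E$ together with (4.1) and (4.3):
$$
\bar E\,I_{\kappa_\theta}(\theta)\le E_0\int_0^\tau\!\!\int\ell_t^*(\theta)g_\theta(x_t)^2\,d\pi\,dt\le\tau(6Lw+2BpLw+B\delta)\le7\tau Lw .
$$
By Markov's inequality, (b) has probability at most $70\tau w$.

On the $\sigma$-field of the past at time $\kappa_\theta$, the density of $P_\theta$ is $\ell^*_\tau(\theta)$. The probability of (c) is therefore at most
$$
\sum_{x,j}E_0\Big[1\{\sigma_{x,j}\le\tau\}\int_{U_j(x)}\ell_\tau^*\,d\pi\Big]\le6w\sum_xE_0\sum_ja_j^{-2}1\{\sigma_{x,j}\le\tau\}+B\delta|\mathcal X| .
$$
The numbers $a_j^{-2}$ form a geometric sequence with ratio $4$. Hence the inner sum on the right is at most $\frac43\{u_\tau(x)+\sup_{t\le\tau}Y_t(x)^2\}$. By Doob's inequality its expectation is at most $\frac{20}3E_0u_\tau(x)$. Since $\sum_xu_\tau(x)=\tau$, (c) has probability at most $40\tau w+o(1)$. Altogether,
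$$
\bar P(\kappa_\theta<\tau)\le110\,\tau w+o(1).
$$

*Step 3: The power.* Arguing as in Step 1, now with $\pi(U(x_t))\le p$, we find that the $P_0$-martingale $\int\ell_t^*d\pi$ has quadratic variation at most $B^2pI=o(1)$. By (2.2), a test $\varphi$ of level $\alpha$ has average power at most
$$
\bar P(\kappa_\theta<\tau)+E_0\Big[\varphi\int\ell_\tau^*\,d\pi\Big]\le\alpha+110\,\tau w+o(1).
$$
An average power of at least $1-\alpha$ thus requires $\tau w\ge c$.

### 4.3. Randomized designs

Put $b=L/48$. We may assume that $\tau w\le b$, since otherwise there is nothing to prove. Condition on the design, and let $u(x)$ be $\varepsilon^2$ times the number of observations at $x$, so that $\sum_xu(x)=\tau$. For cells $z,z'$ put
$$
M(z,z')=a(z)a(z')\sum_{x\ni z,z'}u(x).
$$
The likelihood ratios satisfy $E_0[\ell(\theta)\ell(\theta')]=\exp\langle\theta,\theta'\rangle$, where
$$
\langle\theta,\theta'\rangle=\sum_xu(x)g_\theta(x)g_{\theta'}(x)=\sum_{z\in\theta,\,z'\in\theta'}M(z,z').
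$$
Call a cell *heavy* if $M(z,z)>b$, and *light* otherwise. For two light cells, $M(z,z')\le b$ by the Cauchy–Schwarz inequality.

*Step 1: Few alternatives contain a heavy cell.* Fix $j$. Let $H_j$ be the set of heavy cells of type $j$, and put $h_j=b/a_j^2$. Each $z\in H_j$ satisfies $\sum_{x\ni z}u(x)>h_j$. This gives the crude bound
$$
|H_j|\le k_j\tau/h_j=Q_j\tau w/b\le Q_j .
$$

Call $x$ *rich* if $|x\cap H_j|\ge k_j/L$, and put $q_0=\lfloor k_j/(2L^4)\rfloor$. For any set $D$ of at most $q_0$ rich points, (P2) gives
$$
|H_j|\ge\sum_{x\in D}|x\cap H_j|-|D|^2L^3\ge\frac12\sum_{x\in D}|x\cap H_j| .
$$
If $|D|=q_0$, this implies $|H_j|\ge k_j^2/(8L^5)>Q_j$, because $k_j^2/Q_j\ge2^L$. This contradicts the crude bound. So there are fewer than $q_0$ rich points, and $\sum_{x\text{ rich}}|x\cap H_j|\le2|H_j|$.

Let $n_j$ be the number of points with $u(x)>h_j/4$. At most $k_jn_j$ cells of $H_j$ belong to one of these points. Summing the inequality $h_j<\sum_{x\ni z}u(x)$ over the remaining cells of $H_j$, and treating rich and other points separately, we obtain
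$$
h_j(|H_j|-k_jn_j)\le\sum_{x:\,u(x)\le h_j/4}u(x)\,|x\cap H_j|\le\frac{h_j}4\cdot2|H_j|+\frac{\tau k_j}L .
$$
Since $k_j/Q_j=wh_j/b$, it follows that
$$
\frac{|H_j|}{Q_j}\le\frac{2w}b\Big(\frac\tau L+h_jn_j\Big).
$$
The $h_j$ form a geometric sequence with ratio $4$, so $\sum_jh_jn_j=\sum_x\sum_jh_j1\{h_j<4u(x)\}\le16\tau/3$. Consequently,
$$
\pi(\theta\text{ contains a heavy cell})\le\sum_j|H_j|/Q_j\le13\,\tau w/b. \tag{4.4}
$$

*Step 2: Regular alternatives.* We use a tail bound of the type given by Schmidt, Siegel and Srinivasan (1995). Let $Z$ be a sum of variables with values in $[0,\beta]$, any $L^3$ of which are independent. Then
$$
P(Z\ge q\beta)\le(EZ/\beta)^q,\qquad q=1,\dots,L^3. \tag{4.5}
$$
Indeed, consider the sum of all ordered products of $q$ distinct summands. Its mean is at most $(EZ)^q$, and on the event in question it is at least $Z(Z-\beta)\cdots(Z-(q-1)\beta)\ge\beta^q$.

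For a light cell $z'$ let
$$
m_\theta(z')=\sum_{z\in\theta,\ z\text{ light}}M(z,z').
$$
Each factor contributes one summand in $[0,b]$. By (4.1),
$$
\int m_\theta(z')\,d\pi\le\frac{M(z',z')}{a(z')}\sum_jp_ja_j\le2^{1-L}b .
$$
By (P1) and (4.5), the probability that $m_\theta(z')\ge12b$ for some light $z'$ is at most $s_L2^{12-12L}=o(1)$. Moreover, (4.1) and (4.3) give $\int\langle\theta,\theta\rangle\,d\pi\le2\tau Lw\le L^2$.

Call $\theta$ *regular* if it contains no heavy cell, $m_\theta(z')\le12b$ for all light $z'$, and $\langle\theta,\theta\rangle\le L^3$. By (4.4) and the last two estimates,
$$
\pi(\theta\text{ is not regular})\le13\,\tau w/b+o(1).
$$

*Step 3: The second moment.* Fix a regular $\theta$, let $\theta'\sim\pi$, and put
$$
Z=\sum_{z'\in\theta',\ z'\text{ light}}m_\theta(z').
$$
The summands are at most $\beta=12b=L/4$. Every nonzero value of $g_\theta$ is at least $a_L$, so (4.1) gives
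$$
EZ\le\sum_xu(x)g_\theta(x)\sum_jp_ja_j\le2^{1-L}\langle\theta,\theta\rangle\le\mu:=2^{1-L}L^3 .
$$
If $\theta'$ is regular too, then $Z=\langle\theta,\theta'\rangle\le L^3$. Splitting the range of $Z$ into intervals of length $\beta$ and using (4.5), we get
$$
\int_{\theta'\text{ regular}}\big(e^{\langle\theta,\theta'\rangle}-1\big)\,d\pi(\theta')\le\mu e^\beta+\sum_{q=1}^{L^3}e^{(q+1)\beta}\mu^q=o(1),
$$
because $\mu e^{2\beta}=2^{1-L}L^3e^{L/2}\to0$.

Thus $\bar\ell=\int_{\theta\text{ regular}}\ell(\theta)\,d\pi$ has variance $o(1)$ under $P_0$. By (2.2), the average power of any test exceeds its size by at most $13\tau w/b+o(1)$. This bound holds for every realization of the design, and hence also after averaging over the randomization. Therefore $\tau w\ge cL$, and the proof of Theorem 4.1 is complete. $\square$

## 5. Nonlinear null models

We first show that the sequential bound of Theorem 3.2 holds for smooth nested models, with a constant that depends neither on the models nor on the parameter range.

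Let $\Theta\subset\mathbb R^m\times\mathbb R^s$ be compact, and write $\theta=(\vartheta,b)$. Suppose that $\theta\mapsto\eta(\cdot,\theta)\in C(\mathcal X)$ is continuously differentiable on aneighborhood of $\Theta$ and injective on $\Theta$, and that its $m+s$ partial derivatives are linearly independent at every point of $\Theta$. Let $\mathcal F$ correspond to the parameters in $\Theta$ with $b=0$, and $\mathcal G$ to a compact subset $\Theta_1$ of the interior of $\Theta$. The Michaelis–Menten and EMAX models considered by Dette, Melas and Shpilev (2013) are of this form, if the two Michaelis–Menten parameters are positive.

**Theorem 5.1.** *Under these assumptions, $\limsup_{\varepsilon\to0}\varepsilon^2N_{\rm seq}(\varepsilon)\le Cs\log(2s)$.*

*Proof.* Let $x_1,x_2,\dots$ be dense in $\mathcal X$. For some $q$,
$$
\max_{i\le q}|\eta(x_i,\theta)-\eta(x_i,\theta')|\ge|\theta-\theta'|/q\qquad(\theta,\theta'\in\Theta).
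$$
Otherwise we could pass to the limit along violating pairs. Distinct limits would contradict injectivity, and equal limits would contradict the independence of the derivatives.

Take $\lceil1/(q\varepsilon^2)\rceil$ observations at each of $x_1,\dots,x_q$. Let $\hat\theta=(\hat\vartheta,\hat b)$ be the least squares estimator over a finite $\varepsilon$-net of $\Theta$. There is a number $K$, depending on the model but not on $\varepsilon$ or $\theta$, such that $|\hat\theta-\theta|\le K\varepsilon$ with probability at least $1-\alpha/4$. We work on this event.

If $|\hat b|>K\varepsilon$, then $b\neq0$, and we reject. Otherwise put $\theta_0=(\hat\vartheta,0)$. Then $|\theta-\theta_0|\le2K\varepsilon$ and, uniformly,
$$
\eta(\cdot,\theta)-\eta(\cdot,\theta_0)=g_0+o(\varepsilon),\qquad g_0=\nabla\eta(\cdot,\theta_0)^T(\theta-\theta_0).
$$
Let $\mathcal F_0$ be spanned by the derivatives with respect to $\vartheta$ at $\theta_0$, and $\mathcal G_0$ by all derivatives. Apply the sequential procedure of Theorem 3.2 for $(\mathcal F_0,\mathcal G_0)$, with $\varepsilon/2$ and $\alpha/4$, to new responses $y-\eta(x,\theta_0)$. It uses at most $Cs\log(2s)/\varepsilon^2$ observations. By (2.1), the remainder $o(\varepsilon)$ changes its error probabilities by $o(1)$.

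If $b=0$, then $g_0\in\mathcal F_0$. Now let $\theta\in\Theta_1$ with $R(\eta(\cdot,\theta))\ge\varepsilon^2$, and suppose that $\|g_0-\nabla_\vartheta\eta(\cdot,\theta_0)^Th\|_\infty<\varepsilon/2$ for some $h$. Then $|h|=O(\varepsilon)$, so $(\hat\vartheta+h,0)\in\Theta$ for small $\varepsilon$. The corresponding element of $\mathcal F$ is within $\varepsilon/2+o(\varepsilon)$ of $\eta(\cdot,\theta)$, which is impossible. Hence $g_0$ has distance at least $\varepsilon/2$ from $\mathcal F_0$. Both error probabilities are therefore at most $\alpha/2+o(1)$. $\square$

We now drop smoothness and nesting altogether. A sequential procedure can use its early observations to find the relevant part of the null model, and the criterion has to reflect this. For $h\in C(\mathcal X)$ and a class $\mathcal H$, define the truncated $T$-criterion
$$
D_\xi(h,\mathcal H)=\inf_{g\in\mathcal H}\int\min\{(g-h)^2,1\}\,d\xi .
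$$
Assume that $\mathcal F$ and $\mathcal G_\varepsilon=\{g\in\mathcal G:R(g)\ge\varepsilon^2\}$ are nonempty, and put
$$
W=\inf_{h\in C(\mathcal X)}\ \sup_\xi\ \max\{D_\xi(h,\mathcal F),\,D_\xi(h,\mathcal G_\varepsilon)\}.
$$
Thus $W$ measures how well a locally optimal design separates the least favorable function $h$, which need not belong to either model, from at least one of them. The definition and the halving argument below adapt the extended teaching dimension, which was introduced for binary classification [Hegedüs (1995), Hanneke (2007)].

**Theorem 5.2.** *For arbitrary models, $N_{\rm seq}(\varepsilon)\ge c/W$. If $W>0$ and $\mathcal F$ can be covered by $2^{H-1}$ balls of radius $\sqrt W/8$ in $C(\mathcal X)$, where $H\ge1$ is an integer, then*
$$
N_{\rm seq}(\varepsilon)\le C\,\frac{H\log^3(2H/W)}W .
$$

For a fixed null model which is Lipschitz in $m$ bounded parameters, one can take $H$ of order $m\log(2/W)$. Nothing is required of the rival.

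*Proof.* Fix a procedure and a function $h$. For a continuous function $f$ put $D=\int\min\{(f-h)^2,1\}\,d\xi_h$. Let $f'$ equal $h$ on $S=\{|f-h|>1\}$ and $f$ elsewhere. By (2.1), ${\rm TV}(P_h,P_{f'})\le\sqrt{nD}/2$.

The experiments under $f$ and $f'$ can be coupled to agree until $S$ is visited. This visit has probability at most $nD$ under $h$, and hence at most $nD+\sqrt{nD}/2$ under $f'$. Thus ${\rm TV}(P_h,P_f)\le nD+\sqrt{nD}$.

Under $h$, one of the two decisions has probability at least $1/2$. Therefore ${\rm TV}(P_h,P_f)\ge1/2-\alpha$, either for all $f\in\mathcal F$ or for all $f\in\mathcal G_\varepsilon$. Since $h$ was arbitrary, $nW\ge c$.

For the upper bound we keep a list of functions, initially the centers of the balls, and proceed in rounds. In each round, let $h$ be the pointwise median of the list. Choose $\xi$ with
$$
\max\{D_\xi(h,\mathcal F),D_\xi(h,\mathcal G_\varepsilon)\}\ge v:=W/2 .
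$$
Draw $K_j$ points from $\xi$ at each level $j\le J$, as in Lemma 3.1 but with $A=4\log(2H/\alpha)$. At a point of level $j$, estimate $\eta(x)$ by the mean of $\lceil C2^j\log(2H/W)\rceil$ observations. Flag the point if the estimate differs from $h(x)$ by at least $\frac342^{-j/2}$.

If some point is flagged, choose one such $x$ and keep only those members of the list whose value at $x$ lies strictly on the same side of $h(x)$ as the estimate. Reject if the list is now empty. If no point is flagged, stop; accept if $D_\xi(h,\mathcal G_\varepsilon)\ge v$, and reject otherwise. Each flag at least halves the list, so there are at most $H$ rounds. The cost is as stated, by (3.1).

For $C$ large, a union bound shows that with probability at least $1-\alpha/2$ every estimate is accurate to within $\frac142^{-j/2}$, where $j$ is its level. Assume that this is so. At a flagged point, $\eta(x)-h(x)$ then has the estimated sign and modulus at least $\frac122^{-J/2}>\sqrt W/8$. If $\eta\in\mathcal F$, the center of a ball containing $\eta$ is therefore never removed.

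A wrong decision can thus occur only in a round without a flag in which $\lambda(x)=\min\{(\eta-h)^2(x),1\}$ has $\xi$-mean at least $v$. Every point of level $j$ with $\lambda(x)\ge2^{-j}$ is flagged. By (3.2), the probability that no such point is drawn is at most $\alpha/(2H)$ in each round. $\square$

## 6. Three examples

In this section the models are nested and linear, and $\varepsilon\le1/(m+s)$. The first two examples show that the logarithmic factors can disappear in classical problems. The third shows that the factor $\sqrt{m+1}$ in Theorem 3.1 is necessary.

### 6.1. First-order against second-order response surfaces

Let $\mathcal F$ and $\mathcal G$ be the polynomials of degree at most one and at most two on the unit ball of $\mathbb R^k$, so that $s=k(k+1)/2$. We show that
$$
\varepsilon^2N_{\rm det}\asymp k^3,\qquad\varepsilon^2N_{\rm ran}\asymp\varepsilon^2N_{\rm seq}\asymp k^2 .
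$$
If $g$ has quadratic part $x^TAx$, then by symmetry $\sqrt{R(g)}$ is half the range of this part. Hence $\|A\|_{\rm op}/2\le\sqrt{R(g)}\le\|A\|_{\rm op}$.

Let $u$ be uniform on the sphere, and let $\zeta$ have masses $1/4$, $1/2$, $1/4$ at $-u$, $0$, $u$. Then $T(\zeta,g)=(u^TAu)^2/4$ and
$$
E\,T(\zeta,g)=\frac{({\rm tr}A)^2+2\,{\rm tr}A^2}{4k(k+2)}\ge\frac{R(g)}{2k(k+2)} .
$$
Gaussian hypercontractivity for polynomials of degree two gives $E\,T^2\le81(E\,T)^2$. By the Paley–Zygmund inequality, $T\ge E\,T/2$ with probability at least $1/324$. It therefore suffices to check a bounded number of random diameters, each with $Ck^2/\varepsilon^2$ observations.

Conversely, $g=2(u^Tx)^2$ has $R(g)=1$ and $E\,g(x)^2\le12/k^2$ for every $x$. Thus $V\le12/k^2$, and Theorem 3.1 gives the sequential lower bound.

For a deterministic design, let $M$ be the operator on symmetric matrices with $\langle A,MA\rangle=\sum_t(x_t^TAx_t)^2$ in the Frobenius inner product. Its trace is at most $n$. Let $P$ project onto the eigenspaces with eigenvalues at most $\lambda=n/(\delta k^2)$, where $\delta>0$ is a small constant. Then $I-P$ has rank at most $\delta k^2$.

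Take $A_0=uv^T+vu^T$, with $u,v$ independent and uniform on $\{\pm k^{-1/2}\}^k$. We have $\|A_0\|_{\rm op}\ge1$, $\|A_0\|_F\le2$ and $E\|(I-P)A_0\|_F^2\le4\delta$. So $A=4\varepsilon PA_0$ satisfies $R\ge\varepsilon^2$ with probability at least $1-16\delta$.

For an independent copy $A'$ we have $\langle A,MA'\rangle=32\varepsilon^2u^TBv$, where $B=PMPA_0'$ and $\|B\|_F\le2\lambda$. Replacing the random signs in $u$ and $v$ by standard normal variables increases the exponential moment. For $64\varepsilon^2\lambda<k$ this gives
$$
E\exp\langle A,MA'\rangle\le\{1-(64\varepsilon^2\lambda/k)^2\}^{-1/2}.
$$
By (2.2), $n\varepsilon^2\ge ck^3$. Theorem 3.2 gives the matching upper bound.

### 6.2. A constant against a polynomial

Let $\mathcal F$ be the constants and $\mathcal G$ the polynomials of degree at most $s$ on $[-1,1]$. The maximum modulus of such a polynomial on the points $x_i=\cos(i\pi/(2s))$, $0\le i\le2s$, is at least $1/\sqrt2$ times its supremum norm [Ehlich and Zeller (1964)]. Applied to $g-g(1)$, this shows that one of the $2s$ designs with equal masses at $1$ and $x_i$, $i\ge1$, has $T\ge R(g)/8$. Running the sequential scheme of Lemma 3.1 on these designs, all at level $3$, gives $\varepsilon^2N_{\rm seq}\le Cs$.

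For every $\xi$, the $s$-dimensional space $\{g\in\mathcal G:g(1)=0\}$ contains some $g\ne0$ with $\|g\|_\infty^2\ge s\int g^2d\xi$. Since $R(g)\ge\|g\|_\infty^2/4$ on this space, $V\le4/s$. Hence $\varepsilon^2N_{\rm seq}\asymp s$.

### 6.3. A large null model

By a theorem of Kashin (1977), there are an absolute constant $c_0>0$ and an $m$-dimensional subspace $S\subset\mathbb R^{2m}$ on which $\|\mu\|_1^2\ge c_0m\|\mu\|_2^2$. Let $\mathcal X=\{1,\dots,2m\}$, $\mathcal F=S^\perp$ and $\mathcal G=\mathbb R^{2m}$. For $\theta\in S$ the uniform design has $T=\|\theta\|_2^2/(2m)$, while duality gives $R(\theta)\le\|\theta\|_2^2/(c_0m)$. Thus $V\ge c_0/2$. We show that nevertheless $\varepsilon^2N_{\rm seq}\asymp\sqrt m$. The upper bound follows from Theorem 3.1.

For the lower bound let $\eta=f+\theta$, where $\theta\in S$ and $f$ is centered normal on $\mathcal F$ with covariance $2m$ times the identity. After $f$ is integrated out, the standardized prediction errors computed under $\theta=0$ are conditionally $N(v_t^T\theta,1)$. The vectors $v_t\in S$ are determined by $x_1,\dots,x_t$, and
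$$
\sum_t(v_t^T\theta)^2=\min_{f\in\mathcal F}\Big\{\sum_t(\theta-f)(x_t)^2+\frac{\|f\|_2^2}{2m}\Big\}\le(n+1)R(\theta).
$$
For the inequality, insert the best uniform approximation $f$ of $\theta$ and use $\|f\|_2\le\|\theta-f\|_2$.

With $\lambda=2n/(c_0m)$, the matrix $\Delta=\lambda I-\sum_tv_tv_t^T$ is therefore nonnegative definite on $S$. Give the experimenter one further observation, with conditional law $N(\Delta\theta,\Delta)$. The likelihood ratio becomes $\ell(\theta)=\exp(\theta^TZ-\lambda\|\theta\|_2^2/2)$ for some statistic $Z$. It has mean one for every $\theta$, so $E_0[\ell(\theta)\ell(\theta')]=\exp(\lambda\theta^T\theta')$.

Let $\theta$ have independent symmetric coordinates $\pm\sqrt2\,\varepsilon$ in an orthonormal basis of $S$. Then $R(\theta)\ge\varepsilon^2$, and the mean likelihood ratio has second moment
$$
\cosh(2\lambda\varepsilon^2)^m\le\exp\{8n^2\varepsilon^4/(c_0^2m)\}.
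$$
By (2.2), $n\varepsilon^2\ge c\sqrt m$.

## References

Atkinson, A. C. and Fedorov, V. V. (1975). The design of experiments for discriminating between two rival models. *Biometrika* **62** 57–70.

Birgé, L. (2001). An alternative point of view on Lepski's method. In *State of the Art in Probability and Statistics* 113–133. IMS, Beachwood, OH.

Castro, R. M. (2014). Adaptive sensing performance lower bounds for sparse signal detection and support estimation. *Bernoulli* **20** 2217–2246.

Chernoff, H. (1959). Sequential design of experiments. *Ann. Math. Statist.* **30** 755–770.

Dereziński, M., Warmuth, M. K. and Hsu, D. (2022). Unbiased estimators for random design regression. *J. Mach. Learn. Res.* **23**. arXiv:1907.03411.

Dette, H., Melas, V. B. and Shpilev, P. (2013). Robust $T$-optimal discriminating designs. *Ann. Statist.* **41** 1693–1715.

Dette, H. and Titoff, S. (2009). Optimal discrimination designs. *Ann. Statist.* **37** 2056–2082.

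Ehlich, H. and Zeller, K. (1964). Schwankung von Polynomen zwischen Gitterpunkten. *Math. Z.* **86** 41–44.

Goldreich, O. (2014). On multiple input problems in property testing. In *Proceedings of APPROX/RANDOM 2014*.

Hanneke, S. (2007). Teaching dimension and the complexity of active learning. In *Proceedings of COLT 2007*.

Hegedüs, T. (1995). Generalized teaching dimensions and the query complexity of learning. In *Proceedings of COLT 1995*.

Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer, New York.

Kashin, B. S. (1977). Diameters of some finite-dimensional sets and classes of smooth functions. *Izv. Akad. Nauk SSSR Ser. Mat.* **41** 334–351.

Kiefer, J. (1958). On the nonrandomized optimality and randomized nonoptimality of symmetrical designs. *Ann. Math. Statist.* **29** 675–699.

Kiefer, J. and Wolfowitz, J. (1960). The equivalence of two extremum problems. *Canad. J. Math.* **12** 363–366.

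Maiti, A., Xu, Y. and Jamieson, K. (2026). On the power of adaptivity for $\varepsilon$-best arm identification in linear bandits. arXiv:2605.15663.

Malloy, M. L. and Nowak, R. D. (2014). Sequential testing for sparse recovery. *IEEE Trans. Inform. Theory* **60** 7862–7873.

Meisami, A. (2026). Optimal-value estimation in linear bandits: Geometry, randomization, and adaptivity. arXiv:2612.11476.

Naghshvar, M. and Javidi, T. (2013). Active sequential hypothesis testing. *Ann. Statist.* **41** 2703–2738.

Rivlin, T. J. and Shapiro, H. S. (1961). A unified approach to certain problems of approximation and minimization. *J. Soc. Indust. Appl. Math.* **9** 670–699.

Schmidt, J. P., Siegel, A. and Srinivasan, A. (1995). Chernoff–Hoeffding bounds for applications with limited independence. *SIAM J. Discrete Math.* **8** 223–250.

van der Vaart, H. R. (1965). A note on Wilks' internal scatter. *Ann. Math. Statist.* **36** 1308–1312.
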